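\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}

\begin{document}
\title{Absorbing Cantor sets of codimension zero:\\ stable wild attractors of unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\ell>1$ we construct an \emph{open} set of unimodal maps of H\"older class $C^\ell$, with a critical point of order $\ell$ at the origin, such that for each map in this set
\begin{itemize}
\item the $\omega$-limit set of a topologically generic point is an interval,
\item $\omega(0)$ is a minimal Cantor set, and
\item $\omega(x)=\omega(0)$ for Lebesgue almost every $x$.
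\end{itemize}
For $\ell=2$ this is an open subset of the space of $C^{1,1}$ maps with $f'(0)=0$. We also construct a $C^\infty$ unimodal map $f$ such that $f+t$ has these three properties for all small $t$. Thus wild attractors, whose codimension Bruin, Keller, Nowicki and van Strien asked about, can survive perturbation and can fill whole intervals of parameters.
\end{abstract}

\section{Introduction}

An attractor can be required to attract a residual set of points, or a set of positive Lebesgue measure. Milnor \cite{Mil} asked whether these two requirements can single out different sets for a map of the interval. Call a minimal Cantor set $X$ of zero Lebesgue measure an \emph{absorbing Cantor set}, or a \emph{wild attractor}, if its basin
$$B(X)=\{x \,;\, \omega(x)\subset X\}$$
has positive Lebesgue measure but is meagre. Bruin, Keller, Nowicki and van Strien \cite{BKNS} proved that such sets exist: a Fibonacci unimodal map has one if the order of its critical point is large. Further examples are given in \cite{Br,BT,DG,AC,Ji}. In the opposite direction, a $C^3$ unimodal map with a non-degenerate critical point has no wild attractor \cite{L,GSS,Sh}.

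In all these examples the critical orbit follows a prescribed, infinitely recurrent pattern, which is obtained by adjusting a parameter exactly. In the families $x^d+c$ with $d$ even, the parameters with a wild attractor form a set of measure zero \cite{ALS}. The authors of \cite{BKNS} left open how exceptional the phenomenon must be. They asked whether it can appear generically in one-parameter families, and whether it has codimension one. We show that no adjustment is needed when the critical point is chosen suitably: the codimension can be zero.

We say that a unimodal map $f$ has a \emph{critical point of order $\ell$} at $0$ if
$$L^{-1}|x|^{\ell-1}\le |f'(x)|\le L|x|^{\ell-1}$$
for some $L$. Fix $\ell>1$ and put $\beta=\min(1,\ell-1)$. Write $[g]_{\beta,J}$ for the $\beta$-H\"older constant of $g$ on $J$. Let $\B_\ell$ be the Banach space of $C^1$ functions $h$ on $I=[-1,1]$ with $h'(0)=0$ and
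$$\|h\|_\ell=|h(0)|+\sup_{t>0}\ t^{1+\beta-\ell}\,[h']_{\beta,[-t,t]\cap I}<\infty .$$
For $\ell\le2$ this is just the space of $C^{1,\ell-1}$ functions with $h'(0)=0$, with its usual topology. In general write $\ell=n+\alpha$ with $n$ an integer and $0<\alpha\le1$, and let $C^\ell_0$ be the space of $C^{n,\alpha}$ functions whose derivatives of orders $1,\dots,n$ vanish at $0$. Then $C_0^\ell$ embeds continuously in $\B_\ell$.

\bigskip\noindent
{\bf Main Theorem.}
{\em For every $\ell>1$ there are a map $f_*\in C_0^\ell$, which is $C^\infty$ away from $0$, and a number $\eps_0>0$ with the following property. Every $f$ with $\|f-f_*\|_\ell<\eps_0$ is a unimodal map of $I$ with a critical point of order $\ell$ at $0$, and:
\begin{enumerate}
\item every non-degenerate interval is mapped onto $Z=[f^2(0),f(0)]$ by some iterate of $f$, and $\omega(x)=Z$ for a residual set of points $x$;
\item $X=\omega(0)$ is a minimal Cantor set of zero Lebesgue measure;
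\item $\omega(x)=X$ for Lebesgue almost every $x$.
\end{enumerate}
Moreover, the restrictions $f|Z$ of all these maps are topologically conjugate.}

\bigskip
So the maps with a wild attractor have non-empty interior in $C_0^\ell$. No map in this open set is hyperbolic, and none has an absolutely continuous invariant probability measure. Since $\|h\circ f_*-f_*\|_\ell$ is at most a constant times $\|h-\mathrm{id}\|_{C^2}$, the theorem applies to every $h\circ f_*$ with $h$ close to the identity in the $C^2$ topology. In particular, for every finite $r$ there is a $C^r$ family $f_*+t$, with a critical point of finite order, in which \emph{every} small parameter has a wild attractor. If the critical point may be flat, the same is possible for $r=\infty$.

\bigskip\noindent
{\bf Theorem.}
{\em There is a $C^\infty$ unimodal map $f_\infty$ such that $h\circ f_\infty$ has properties 1--3 for every $h$ which is sufficiently $C^2$-close to the identity.}

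\bigskip
As far as we know, these are the first unimodal families in which wild attractors occur for a set of parameters of positive measure. They suggest the following problem, which we do not solve.

\bigskip\noindent
{\bf Question.}\quad {\em Is there an open set of $C^\infty$ diffeomorphisms of a closed manifold, each of which has an absorbing Cantor set?}

\subsection{Remarks on the Main Theorem and on the method}

Two features of the statement should be stressed. First, our notion of order is weaker than the one in \cite{BKNS}, where $f$ is an exact power in a $C^2$ coordinate. Near $0$ we have
$$f_*(x)=f_*(0)-|x|^\ell P_\pm(\log|x|),$$
with smooth periodic functions $P_\pm$. Secondly, the perturbations keep the critical point at $0$, and the topology is a H\"older topology, in which smooth maps are not dense. We make no claim about exact power laws, or about the codimension in the space of all $C^r$ maps. In the latter space, for integer $r$, no open set as above can exist, because hyperbolic maps are dense \cite{K,KSS}. For $\ell=2$ the theorem shows that this density, and also the absence of wild attractors at a quadratic critical point, fail on an open subset of $C_0^2\subset C^{1,1}$.

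The closest earlier work that we know of is the following. Bruin and Todd \cite{BT} shape the critical point of a Fibonacci map so as to prescribe an induced map. Chandramouli, Martens, de Melo and Tresser \cite{CMMT} showed that period doubling renormalization behaves very differently for $C^{1,1}$ maps than for smoother ones. We use the same kind of freedom for another purpose, which is to remove the unstable direction of renormalization. This is the opposite of the transversality which holds for polynomials, see \cite{LSS}. The idea of a random walk on annuli around the critical point comes from \cite{BKNS}. We estimate the walk by means of an invariant inequality for a density, in the spirit of Rantzer's dual Lyapunov criterion \cite{R}.

The proof has three steps.
\begin{itemize}
\item We construct a self-similar map $f_*$. Its return map at scale $\lambda^{k+1}$ is a composition of seven return maps at scale $\lambda^k$ and two at scale $\lambda^{k-1}$.
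\item A perturbation causes an error in position and an error in slope at every scale. The slopes along the critical orbit are chosen so that position errors cancel in the composition. A slope error displaces the critical orbit, and two curved pieces of the graph turn this displacement into the opposite slope error. So the errors stay small at all scales.
\item The resulting induced map on the annuli expands a suitable metric. This yields both the topological mixing and the drift of almost every point towards $0$.
\end{itemize}

\section{The model map and its combinatorics}\label{model}

Let $\lambda>0$ be small. It will be fixed in Section~\ref{est}, depending only on $\ell$. Put
$$\mu=1/\lambda,\qquad \kappa=\lambda^\ell,\qquad S=\lambda^{1-\ell}-1 .$$
Then $\kappa=\lambda/(S+1)$, and $S\to\infty$ as $\lambda\to0$. We shall work on $I=[-10\mu,10\mu]$; a linear rescaling gives $[-1,1]$. Let
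$$T_k=[-5\lambda^k,5\lambda^k],\qquad A=\{5\lambda\le|x|\le5\},$$
and define integers $q_k$ by
$$q_{-1}=1,\qquad q_0=5,\qquad q_{k+1}=7q_k+2q_{k-1}.$$
The map $f_*$ will be such that $f_*^{q_k}|T_k$ is, up to scale, one fixed unimodal map $G$.

\subsection{The route of the critical value}

Let
$$(p_1,\dots,p_6)=(3,\,-3,\,4,\,1,\,2,\,-1+3\lambda/S).$$
Put $U_j=[p_j-10/S,p_j+10/S]$ for $j\le5$, and $U_6=[-1-9/S,-1+1/S]$. On $U_j$ define $\theta_j$ by
\begin{equation}\label{theta}
\begin{array}{ll}
\theta_1(x)=-x, & \theta_2(x)=4+\frac23\big(e^{3(x+3)/2}-1\big),\\[4pt]
\theta_3(x)=5-x, & \theta_4(x)=2-\frac32\big(e^{2(x-1)/3}-1\big),\\[4pt]
\theta_5(x)=p_6-(1+1/S)(x-2),\qquad & \theta_6(x)=S(x+1).
\end{array}
\end{equation}
Then $\theta_j(p_j)=p_{j+1}$ for $j\le5$, and $\theta_6(p_6)=3\lambda$. Only $\theta_2$ and $\theta_4$ are not affine, and
\begin{equation}\label{curv}
\log|\theta_2'(x)|=\tfrac32(x+3),\qquad \log|\theta_4'(x)|=\tfrac23(x-1).
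\end{equation}
The composition $W=\theta_6\circ\dots\circ\theta_1$ satisfies $W(3)=3\lambda$ and $W'(3)=S+1$.

Let $K^+=[-8\mu,4]$. For $\zeta\in K^+$ define $x_7=\lambda\zeta$ and $x_j=\theta_j^{-1}(x_{j+1})$. If $\lambda$ is small, then each $x_j$ with $j\le 6$ lies in the interior of $U_j$, and
\begin{equation}\label{dx}
|dx_j/d\zeta|\le 2\lambda/S\qquad(j\le6).
\end{equation}
The map $B(\zeta)=x_1=W^{-1}(\lambda\zeta)$ is an increasing analytic contraction of $K^+$ into itself, with $B(3)=3$ and $B'(3)=\kappa$. By Koenigs' linearization theorem, $\lim_n\kappa^{-n}(3-B^n)$ is a decreasing analytic diffeomorphism of $K^+$ onto an interval $Y$. Its inverse $\Phi\colon Y\to K^+$ satisfies
\begin{equation}\label{koenigs}
\Phi(0)=3,\qquad \Phi(\kappa y)=B(\Phi(y)).
\end{equation}

\subsection{The model on one annulus}

Let $\rho$ be a smooth function on $\R\setminus\{0\}$ with $\rho(x)\ge1/|x|$. The \emph{$\rho$-length} of an interval is the integral of $\rho$ over it, and the expansion of a map $g$ is
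$$J_\rho g(x)=|g'(x)|\,\rho(g(x))/\rho(x).$$
At a simple zero of $g$ this is $+\infty$.

\begin{lemma}\label{interp}
Let $V\not\ni0$ and $V'$ be compact intervals with $0\notin\partial V'$, such that the $\rho$-length of $V'$ exceeds $100$ times that of $V$. Suppose that at the two endpoints of $V$ we are given germs of smooth diffeomorphisms, compatible with a monotone map of $V$ onto $V'$, whose expansion is larger than $100$. Then they extend to a smooth diffeomorphism $g\colon V\to V'$ with $J_\rho g>100$.
\end{lemma}

\begin{proof}
On $V'$ replace $\rho$ by a smooth positive function $\tilde\rho\le\rho$ which equals $\rho$ near $\partial V'$ and for which the inequality of lengths still holds. In arc length coordinates it remains to choose a smooth function $|g'|>100$, with given germs at the endpoints and with a given integral which is larger than $100$ times the length of $V$. This is clearly possible.
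\end{proof}

Let $I_-=[-\frac72,-\frac52]$ and $I_+=[\frac72,\frac92]$. These are the \emph{exit intervals}: on them $G$ will leave its own scale, and the return map of the previous scale will bring the orbit back.

\begin{prop}\label{annulus}
There is a smooth function $\rho_0\ge1/|x|$ on $\R\setminus\{0\}$ with $\rho_0(\lambda x)=\mu\rho_0(x)$ such that the following holds. For every sufficiently large $\Theta$ there is a smooth map $G$ on a neighbourhood of $A$, with $xG'(x)<0$, such that, putting $r=S(G+\mu)$:
\begin{enumerate}
\item $G(\pm5)=-6\mu$, the map $G$ is affine with slope $\mp\Theta$ near $\pm5$, and $G(\lambda x)=B(G(x))$ for $x$ near $\pm5$;
\item $G=\theta_j$ on $U_j$ for $j=1,4,5,6$, and $r=\theta_j$ on $U_j$ for $j=2,3$;
\item $r(I_-)=r(I_+)=[\frac14,5]$;
\item $J_{\rho_0}r>100$ on $I_\pm$, and $J_{\rho_0}G>100$ on the closure of $A\setminus(I_-\cup I_+)$.
\end{enumerate}
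\end{prop}

On $I_\pm$ we have $\lambda G=-1+\lambda r/S\in U_6$, and therefore
\begin{equation}\label{rdef}
r(x)=\mu\, G(\lambda G(x)).
\end{equation}

\begin{proof}
We take $\rho_0=\hat\rho/|x|$, where $\hat\rho\ge1$ and $\hat\rho(\lambda x)=\hat\rho(x)$. To begin with, let $\hat\rho$ be equal to $1$ near $\partial A$, and equal to $1,10^3,\dots,10^{15}$ within distance $\frac1{10}$ of the points $3,-3,4,1,2,-1$ respectively. For $j\le5$ and $x\in U_j$ we have $|\theta_j'(x)|\ge\frac12$ and $|x|/|\theta_j(x)|\ge\frac13$, so $J_{\rho_0}\theta_j\ge 1000/6$. On $U_6$ we have $J_{\rho_0}\theta_6\ge10^{-16}S>100$.

Besides the maps on the intervals $U_j$, prescribe the values
$$G(\pm5)=-6\mu,\quad G(\pm5\lambda)=B(-6\mu),\quad r(-\tfrac72)=r(\tfrac92)=\tfrac14,\quad r(-\tfrac52)=r(\tfrac72)=5 .$$
These data are compatible with the required monotonicity of $G$. They leave twelve gaps, one inside each interval of the first column below. The second column shows, up to errors $O(1/S)$ in the endpoints, the interval onto which the gap has to be mapped. The map is $r$ for the gaps in $I_\pm$, and $G$ for the others.
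$$
\begin{array}{c|c|c|c}
\text{gap inside}&\text{image}&\text{image contains}&\text{bump at}\\ \hline
(1,2)&(-1,2)&0&3/2\\
(-1,-5\lambda)&(1,3)&3/2&-1/2\\
(-5/2,-1)&(-\mu,-9)&-\mu/2&-2\\
(2,3)&(-3,-1)&-2&5/2\\
(5\lambda,1)&(2,3)&5/2&1/2\\
(4,9/2)&(1/4,1)&1/2&17/4\\
(-3,-5/2)&(4,5)&17/4&\\
(-7/2,-3)&(1/4,4)&3/2&\\
(7/2,4)&(1,5)&3/2&\\
(3,7/2)&(-\mu,-3)&-\mu/2&\\
(-5,-7/2),\ (9/2,5)&(-6\mu,-\mu)&-2\mu&
\end{array}
$$
Go through the table from the bottom to the top. In each row with an entry in the last column, add to $\hat\rho$ a bump supported within distance $\frac1{10}$ of that point, together with all its rescaled copies. Make its $\rho_0$-length larger than $100$ times the $\rho_0$-length of every interval in the first column of a lower row. This changes neither those lengths nor the values of $\rho_0$ on the $U_j$. The first image has infinite $\rho_0$-length. Every other image contains a bump from a higher row, or a rescaled copy, which has the same $\rho_0$-length. Hence each image is more than $100$ times longer than its gap.

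Now choose affine germs of slope $\pm\Theta$ for $G$ at $\pm5$ and at the endpoints of $I_\pm$, and take the germ $B(G(\mu x))$ at $\pm5\lambda$. For large $\Theta$ the expansion of these germs, and of the corresponding germs of $r$, exceeds $100$. Fill the gaps using Lemma~\ref{interp}.
\end{proof}

Put $\Psi=\Phi^{-1}\circ G$ on $A$. By (\ref{koenigs}) and item 1, the rule
$$\Psi(\lambda x)=\kappa\Psi(x),\qquad \Psi(0)=0$$
extends $\Psi$ to a function on $\R$ which is smooth away from $0$ and satisfies $x\Psi'(x)>0$ there. It has the form $|x|^\ell P_\pm(\log|x|)$ with $P_\pm$ smooth and periodic. So it is of class $C^{n,\alpha}$ and has a critical point of order $\ell$. We extend $G$ to $T_0$ by $G=\Phi\circ\Psi$.

\subsection{Completion to a map of the interval}

\begin{prop}\label{top}
For suitable $\sigma$ and $\Theta$ there are a unimodal map $f_*\colon I\to\operatorname{int}I$, which is smooth with non-vanishing derivative away from $0$, and a smooth function $\rho\ge\rho_0$ which equals $\rho_0$ on $T_0$, such that:
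\begin{enumerate}
\item $f_*=9\mu-\sigma^{-4}\Psi$ on $T_0$;
\item $f_*^4(9\mu-\sigma^{-4}y)=\Phi(y)$ for $y\in Y$, and these four steps take place outside $T_0$;
\item $f_*(-\mu+y)=Sy$ for $Sy\in[\frac18,6]$;
\item $f_*(-10\mu)=-2\mu$, $f_*(-9\mu)=-\mu/2$, $f_*(9\mu)=-9\mu$ and $f_*(10\mu)=-9.5\mu$;
\item $J_\rho f_*>100$ on the closure of $I\setminus T_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Prescribe items 3 and 4, and for $y\in Y$ let $f_*$ act by
$$9\mu-\sigma^{-4}y\ \mapsto\ -9\mu+\sigma^{-3}y\ \mapsto\ -\mu/2+\sigma^{-2}y\ \mapsto\ 5\mu+\sigma^{-1}y\ \mapsto\ \Phi(y).$$
If $\sigma$ is large, these four domains are very short and $J_{\rho_0}f_*>100$ on them. On the interval in item 3 we have $J_{\rho_0}f_*\ge10^{-16}S\mu>100$. Neither $\rho_0$ nor $\Phi$ depends on $\Theta$. So we may now choose $\Theta$ so large that the germs of $9\mu-\sigma^{-4}\Psi$ at $\pm5$ have expansion larger than $100$. At $\pm10\mu$ choose steep affine germs. Seven gaps remain, approximately as follows.
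$$
\begin{array}{c|c|c|c}
\text{gap}&\text{image}&\text{image contains}&\text{bump at}\\ \hline
(-9\mu,-\mu)&(-\mu/2,1/8)&0&-8.5\mu\\
(5\mu,9\mu)&(-9\mu,-8\mu)&-8.5\mu&7\mu\\
(5,5\mu)&(4,9\mu)&7\mu&2\mu\\
(-\mu,-\mu/2)&(6,5\mu)&2\mu&-0.75\mu\\
(-10\mu,-9\mu)&(-2\mu,-\mu/2)&-0.75\mu&-9.25\mu\\
(9\mu,10\mu)&(-9.5\mu,-9\mu)&-9.25\mu&\\
(-\mu/2,-5)&(5\mu,9\mu)&7\mu&
\end{array}
$$
Obtain $\rho$ from $\rho_0$ by adding narrow bumps from the bottom of the table to the top, as in the previous proof but without rescaled copies. This does not decrease the expansion on the prescribed pieces. Then apply Lemma~\ref{interp}.
\end{proof}

\section{The estimates}\label{est}

Let $f=f_*+h$ with $\eps=\|h\|_\ell$ small. Since $|h'(x)|\le\eps|x|^{\ell-1}$, the map $f$ is unimodal, has a critical point of order $\ell$ at $0$, and maps $I$ into itself. We write $O(\cdot)$ for bounds with an absolute constant. We write $O_*(\cdot)$ and $C_*$ when the constant may depend on the model $f_*$, but not on $f$ or on the level $k$.

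\subsection{The errors at level $k$}

The rescaled return maps are
$$G_k(x)=\lambda^{-k}f^{q_k}(\lambda^kx),\qquad R_k(x)=\mu\,G_{k-1}(\lambda G_k(x)).$$
Thus $R_k$ is the rescaling of $f^{q_k+q_{k-1}}$; compare (\ref{rdef}). We separate the first iterate of $f$ from the others. Let $K=[-7\mu,3]$. For $k\ge0$, $x\in T_0$, $\zeta\in K$ and $1\le i\le q_k$ put
\begin{align*}
\Gamma_k(x)&=\Phi\big(\sigma^4\kappa^{-k}(f(0)-f(\lambda^kx))\big),\\
P_{k,i}(\zeta)&=f^{i-1}\big(f(0)-\sigma^{-4}\kappa^k\Phi^{-1}(\zeta)\big),\qquad E_k=\lambda^{-k}P_{k,q_k}.
\end{align*}
The functions $\kappa^{-k}(h(\lambda^kx)-h(0))$ have $C^{1,\beta}$ norm $O_*(\eps)$ on $T_0$, by the definition of $\|h\|_\ell$. Therefore
\begin{equation}\label{noise}
\|\Gamma_k-G\|_{C^{1,\beta}(T_0)}=O_*(\eps),
\end{equation}
and $\Gamma_k(T_0)\subset K$. By construction,
\begin{equation}\label{fact}
f^i(\lambda^kx)=P_{k,i}(\Gamma_k(x)),\qquad G_k=E_k\circ\Gamma_k,\qquad \Gamma_k(\lambda x)=B(\Gamma_{k+1}(x)).
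\end{equation}
At level $-1$ we put $E_{-1}=\mathrm{id}$ and $\Gamma_{-1}=G_{-1}$. We shall use this map only on $-1+\frac\lambda S[\frac18,6]$, where (\ref{noise}) holds by item 3 of Proposition~\ref{top}. By item 2 of that proposition,
\begin{equation}\label{start}
\|E_0-\mathrm{id}\|_{C^{1,\beta}(K)}=O_*(\eps).
\end{equation}

Our aim is to show that all the $E_k$ stay close to the identity. Put
$$u_k=E_k-\mathrm{id},\qquad w_k=\log E_k',\qquad b_k=w_k(3),\qquad H_k=\mu^\beta[w_k]_{\beta,K}.$$
Since $K$ has length at most $8\mu$,
\begin{equation}\label{osc}
|w_k-b_k|\le 8H_k\quad\text{on }K.
\end{equation}

\subsection{One step of renormalization}

\begin{lemma}\label{step}
Put $\eta=\lambda^\beta+1/S$. There are an absolute constant $C\ge1$ and numbers $\tau,C_*>0$, depending on the model, with the following property. Let $k\ge0$, let $E_{k-1}$ and $E_k$ be increasing $C^{1,\beta}$ diffeomorphisms onto their images, and put
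$$N=|b_k|+|b_{k-1}|+H_k+H_{k-1}.$$
If $\eps$, $N$, $\sup|u_k|$ and $\sup|u_{k-1}|$ are at most $\tau$, then $E_{k+1}$ is also such a diffeomorphism, and
\begin{align}
\sup|u_{k+1}|&\le C_*(N+\eps),\label{e1}\\
|b_{k+1}|&\le C(H_k+H_{k-1}+\eta N)+C_*\eps,\label{e2}\\
H_{k+1}&\le C\eta N+C_*\eps.\label{e3}
\end{align}
\end{lemma}

The essential points are that $u_k$ and $u_{k-1}$ do not appear on the right hand sides, and that $b_k$ and $b_{k-1}$ enter (\ref{e2}) and (\ref{e3}) only with the small factor $\eta$.

\begin{proof}
Let $\zeta\in K$, and let $x_1=B(\zeta),\dots,x_7=\lambda\zeta$ be as in Section~\ref{model}. The corresponding orbit for $f$ is given by
$$\tx_1=E_k(x_1),\qquad
\tx_{j+1}=\begin{cases}G_k(\tx_j)& (j=1,4,5,6),\\ R_k(\tx_j)&(j=2,3).\end{cases}$$
By (\ref{koenigs}) we have $P_{k+1,i}(\zeta)=P_{k,i}(x_1)$ for $i\le q_k$. Since $q_{k+1}=q_k+6q_k+2q_{k-1}$, it follows that
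$$E_{k+1}(\zeta)=\mu\,\tx_7.$$
Write $\delta_j=\tx_j-x_j$. Inductively $\delta_j=O_*(\tau)$. We take $\tau$ so small that $\tx_j\in U_j$ for $j\le 6$, and that all the terms $O_*(\tau)$ which occur below are smaller than $\eta$. The maps $E_k$ and $E_{k-1}$ are evaluated at the nine points
$$y_0=x_1,\qquad y_j=\Gamma_k(\tx_j)\ \ (1\le j\le6),\qquad z_j=\Gamma_{k-1}(\lambda G_k(\tx_j))\ \ (j=2,3).$$
Using (\ref{noise}), (\ref{fact}) and the fact that $G$ has constant slope $S$ on $U_6$, we get
\begin{equation}\label{letters}
\tx_{j+1}=\theta_j(\tx_j)+O_*(\eps)+
\begin{cases}u_k(y_j)&(j=1,4,5,6),\\ Su_k(y_j)+\mu\, u_{k-1}(z_j)&(j=2,3).\end{cases}
\end{equation}

\medskip\noindent{\em Positions.}
We have $\delta_1=u_k(y_0)$. The maps $\theta_1$ and $\theta_3$ have slope $-1$. Hence (\ref{letters}) gives
\begin{align*}
\delta_2&=u_k(y_1)-u_k(y_0)+O_*(\eps),\\
\delta_4&=-\big(\theta_2(\tx_2)-\theta_2(x_2)\big)+S\big(u_k(y_3)-u_k(y_2)\big)\\
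&\qquad\qquad+\mu\big(u_{k-1}(z_3)-u_{k-1}(z_2)\big)+O_*(\eps).
\end{align*}
The slopes of $\theta_5$ and $\theta_6$ are $-(1+1/S)$ and $S$, so likewise
\begin{align*}
\delta_7&=-(S+1)\big(\theta_4(\tx_4)-\theta_4(x_4)\big)+S\big(u_k(y_5)-u_k(y_4)\big)\\
&\qquad\qquad+\big(u_k(y_6)-u_k(y_4)\big)+O_*(\eps).
\end{align*}
Only differences of values of $u_k$ and of $u_{k-1}$ occur in these formulas. By (\ref{osc}), $u_k'$ and $u_{k-1}'$ are $O(N)$. So $\delta_2$, $\delta_4$ and $\delta_7$ are $O_*(N+\eps)$. Since $u_{k+1}(\zeta)=\mu\delta_7$, this proves (\ref{e1}).

We need $\delta_2$ and $\delta_4$ more precisely. Up to errors $O(1/S)+O_*(\tau)=O(\eta)$ we have
$$y_1-y_0=-6,\qquad S(y_3-y_2)=-3,\qquad \mu(z_3-z_2)=-3,\qquad \theta_2'=1\ \text{ on }U_2 .$$
Moreover $u_i'=e^{w_i}-1=b_i+O(H_i+\eta N)$ for $i=k-1,k$. Writing $\mathcal E$ for any quantity of the form $O(H_k+H_{k-1}+\eta N)+O_*(\eps)$, we obtain
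\begin{equation}\label{sensors}
\delta_2=-6b_k+\mathcal E,\qquad \delta_4=6b_k-3b_k-3b_{k-1}+\mathcal E .
\end{equation}

\medskip\noindent{\em Slopes.}
We have $E_{k+1}'=(d\tx_7/d\zeta)/(dx_7/d\zeta)$. By the chain rule and (\ref{curv}), this is positive and
\begin{equation}\label{chain}
w_{k+1}(\zeta)=\sum_{j=0}^6w_k(y_j)+\sum_{j=2,3}w_{k-1}(z_j)+\tfrac32\,\delta_2+\tfrac23\,\delta_4+e(\zeta).
\end{equation}
Here $e$ is the sum of the six terms $\log(\Gamma_k'/G')(\tx_j)$ and the two terms $\log(\Gamma_{k-1}'/G')(\lambda G_k(\tx_j))$. By (\ref{noise}), $e=O_*(\eps)$. Substituting (\ref{osc}) and (\ref{sensors}) gives
$$w_{k+1}(\zeta)=7b_k+2b_{k-1}-9b_k+(2b_k-2b_{k-1})+\mathcal E=\mathcal E .$$
This proves (\ref{e2}).

\medskip\noindent{\em Non-linearity.}
The logarithm of $(d\tx_j/d\zeta)/(dx_j/d\zeta)$ is a partial sum of the terms in (\ref{chain}), so it is $O(N)+O_*(\eps)$. Together with (\ref{dx}) and $dx_7/d\zeta=\lambda$, this has two consequences. First,
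\begin{equation}\label{lip}
\text{each of the nine functions $y_j(\zeta)$, $z_j(\zeta)$ is $2\lambda$-Lipschitz.}
\end{equation}
So the two sums in (\ref{chain}) contribute $O(\lambda^\beta(H_k+H_{k-1}))$ to $H_{k+1}$. Secondly, $\delta_2$ and $\delta_4$ have Lipschitz constant $O(\lambda N/S)+O_*(\eps)$. Their contribution to $H_{k+1}$ is at most $\mu^\beta(8\mu)^{1-\beta}$ times a constant multiple of this, that is, $O(N/S)+O_*(\eps)$. Finally, the arguments of the terms of $e$ are Lipschitz in $\zeta$, so by (\ref{noise}) $e$ contributes $O_*(\eps)$. This proves (\ref{e3}).
\end{proof}

\subsection{Bounds at all levels}

We now fix $\lambda$ so small that the requirements of Section~\ref{model} are met, that $\lambda<1/100$, and that $64C^2\eta\le1$. This is possible because $C$ does not depend on the model. Put $n_k=\max(|b_k|,8CH_k)$. Then $N\le4\max(n_k,n_{k-1})$, and (\ref{e2}) and (\ref{e3}) give
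\begin{equation}\label{contract}
n_{k+1}\le\tfrac12\max(n_k,n_{k-1})+8CC_*\eps .
\end{equation}

\begin{theo}\label{bounds}
If $\eps$ is small enough, then the hypotheses of Lemma~\ref{step} hold for every $k\ge0$, and
$$\|G_k-G\|_{C^1(T_0)}=O_*(\eps),\qquad \|R_k-r\|_{C^1(I_\pm)}=O_*(\eps).$$
\end{theo}

\begin{proof}
Start from $E_{-1}=\mathrm{id}$ and (\ref{start}). As long as Lemma~\ref{step} applies, (\ref{contract}) gives $n_{k+1}=O_*(\eps)$, and (\ref{e1}) gives $\sup|u_{k+1}|=O_*(\eps)$, with constants independent of $k$. For small $\eps$ these bounds allow the lemma to be applied again. The estimates now follow from (\ref{noise}), (\ref{fact}) and (\ref{rdef}).
\end{proof}

The same computation describes the orbits of the intervals $T_k$. By a \emph{block of level $k$} we mean an orbit segment of length $q_k$ which starts in $T_k$.

\begin{prop}\label{blocks}
For $k\ge1$, every block of level $k+1$ is a concatenation of blocks of levels $k$ and $k-1$. Moreover,
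$$\sum_{i=0}^{q_k}|f^i(T_k)|\to0\qquad\text{as }k\to\infty .$$
\end{prop}

\begin{proof}
For the block starting at $\lambda^{k+1}x$, take $\zeta=\Gamma_{k+1}(x)$ in the proof of Lemma~\ref{step}. The block splits into seven blocks of level $k$, which start at $\lambda^{k+1}x$ and at the points $\lambda^k\tx_j$, and two blocks of level $k-1$, which start at the points $\lambda^kG_k(\tx_j)\in T_{k-1}$, $j=2,3$.

In the same way, the list $(P_{k+1,i}(\zeta))_i$ is a concatenation of the seven lists $(P_{k,i}(y_j))_i$ and the two lists $(P_{k-1,i}(z_j))_i$. Let $D_k$ be the sum over $i$ of the Lipschitz constants of the $P_{k,i}$. By (\ref{lip}),
$$D_{k+1}\le14\lambda D_k+4\lambda D_{k-1},$$
so $D_k\to0$. By (\ref{fact}), $\sum_{i=1}^{q_k}|f^i(T_k)|\le8\mu D_k$.
\end{proof}

\section{The random walk argument}\label{walk}

Let
$$A_{-1}=I\setminus T_0,\qquad A_k=T_k\setminus T_{k+1}\quad(k\ge0).$$
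Define the induced map $F\colon I\setminus\{0\}\to I$ by $F=f$ on $A_{-1}$ and, for $k\ge0$, by
$$F=f^{q_k+q_{k-1}}\ \text{ on }\lambda^kI_\pm,\qquad F=f^{q_k}\ \text{ on the rest of }A_k .$$

\begin{lemma}\label{induced}
For $\eps$ small enough the following holds.
\begin{enumerate}
\item Each component of each $A_k$ consists of at most three intervals on which $F$ is a $C^1$ diffeomorphism, and contains a zero of $F$.
\item Every point has at most four $F$-preimages in each $A_k$.
\item $F(A_k)\cap A_j=\emptyset$ if $k>j+2$.
\item $J_\rho F\ge64$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $G_k=E_k\circ\Gamma_k$ is monotone on each side of $0$, and $R_k$ is monotone on each of $I_\pm$. The map $G$ changes sign in $(1,2)$ and in $U_6$, and $f_*$ changes sign on both components of $A_{-1}$. With Theorem~\ref{bounds} this gives items 1 and 2. Item 3 holds because $|F|\le7\lambda^{k-1}$ on $A_k$ for $k\ge0$.

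For item 4 let $k\ge0$. Recall that $\rho\ge\rho_0$, with equality on $T_0$, and that $\rho_0\,dx$ is invariant under $x\mapsto\lambda x$. So it suffices to bound $J_{\rho_0}G_k$ and $J_{\rho_0}R_k$ on the compact sets in item 4 of Proposition~\ref{annulus}. In a small fixed neighbourhood of the zeros of $G$ we have
$$J_{\rho_0}G_k\ge\frac{|G_k'|}{|G_k|\,\rho_0}\ge64 .$$
Elsewhere the expansion depends continuously on the map in the $C^1$ topology, and Theorem~\ref{bounds} applies uniformly in $k$. On $A_{-1}$ the same argument applies to $f$.
\end{proof}

One step of $F$ can move a point out by at most two annuli, but it can move it in by any number. The next proposition shows that the inward motion prevails. It needs neither a Markov property nor distortion estimates.

\begin{prop}\label{drift}
For Lebesgue almost every $x$, the orbit $F^n(x)$ is defined for all $n$ and tends to $0$.
\end{prop}

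\begin{proof}
Only countably many points are mapped to $0$ by an iterate of $F$. Let $\varphi=2^k\rho$ on $A_k$, and let
$$\mathcal L\psi(x)=\sum_{F(y)=x}\frac{\psi(y)}{|F'(y)|}$$
be the transfer operator of $F$. For $x\in A_j$, Lemma~\ref{induced} gives
$$\mathcal L\varphi(x)\le\sum_{k\le j+2}4\cdot\frac{2^k\rho(x)}{64}\le\tfrac12\,\varphi(x).$$
Hence, by change of variables,
$$\int_{F^{-n}(A_j)}\varphi\,dx=\int_{A_j}\mathcal L^n\varphi\,dx\le2^{-n}\int_{A_j}\varphi\,dx .$$
The last integral is finite, and $\varphi$ is bounded below by a positive constant. So $\sum_n|F^{-n}(A_j)|<\infty$. By the Borel--Cantelli lemma, almost every orbit visits each $A_j$ only finitely often.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Let $f_*$ be the map of Proposition~\ref{top}, and let $\eps_0$ be so small that the results of the last two sections hold for $\|f-f_*\|_\ell<\eps_0$.

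\medskip\noindent{\em The topological attractor.}
By item 4 of Proposition~\ref{top}, the endpoints of $Z=[f^2(0),f(0)]$ are close to $-9\mu$ and $9\mu$, and $f([-10\mu,f^2(0)])\subset Z$. It follows that $f(Z)=Z=f^2(I)$.

Let $V$ be a non-degenerate interval. We claim that some $f$-iterate of $V$ contains $0$. Suppose not. Then no iterate of $V$ contains a component of any $A_k$, by item 1 of Lemma~\ref{induced}. So every iterate of $V$ meets at most two such components, and hence at most six of the intervals on which $F$ is a diffeomorphism. In particular the $\rho$-lengths of these iterates are bounded. On the other hand, one of the six pieces carries at least a sixth of the $\rho$-length. Its image under $F$ lies in a later iterate of $V$, which is therefore at least ten times longer. This contradiction proves the claim.

Thus some iterate of $V$ contains a component of $A_k$ for some $k\ge0$. By Theorem~\ref{bounds}, the image of such a component under $f^{q_k}$ contains $[-5.5\lambda^{k-1},0]$. For $k\ge1$ this interval contains a component of $A_{k-1}$. By induction, some iterate of $V$ contains $[-5.5\mu,0]$. This interval contains both $0$ and a zero of $f$, so its second iterate contains $Z$. Hence $f^n(V)=Z$ for all large $n$.

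Consequently, for each open interval $V'\subset Z$ and each $m$, the points whose orbits visit $V'$ after time $m$ form an open dense set. So $\omega(x)=Z$ for a residual set of points $x$. This proves assertion 1.

\medskip\noindent{\em The Cantor set.}
We have $f^{q_k}(0)=\lambda^k(3+O_*(\eps))$. So $0$ is recurrent and not periodic. By Proposition~\ref{blocks}, for every $k\ge0$ and $m>k$ the first $q_m$ points of the orbit of $0$ form a concatenation of blocks of levels $k$ and $k+1$. Hence $0$ returns to $T_k$ with gaps at most $q_{k+1}$. So $0$ is uniformly recurrent, and $X=\omega(0)$ is an infinite minimal set. Moreover,
$$X\subset\bigcup_{j=k,k+1}\ \bigcup_{i=0}^{q_j}f^i(T_j),$$
and the measure of the right hand side tends to $0$. Thus $X$ has zero measure. An infinite minimal set has no isolated points, so $X$ is a Cantor set. This proves assertion 2.

\medskip\noindent{\em The metric attractor.}
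By Proposition~\ref{drift}, $F^n(x)\to0$ for almost every $x$. For such a point $0\in\omega(x)$, and so $X\subset\omega(x)$. A tail of the $f$-orbit of $x$ is a concatenation of blocks whose levels tend to infinity. The $i$-th point of a block of level $k$ lies within distance $|f^i(T_k)|$ of $f^i(0)\in X$. By Proposition~\ref{blocks} these distances tend to $0$, so $\omega(x)\subset X$. This proves assertion 3.

\medskip\noindent{\em Stability.}
For each $n\ge1$, the point $f^n(0)$ depends continuously on $f$ and does not vanish on the connected set $\{\|f-f_*\|_\ell<\eps_0\}$. So all these maps have the same kneading sequence. By assertion 1, the preimages of $0$ are dense for each of them. Two unimodal maps with the same kneading sequence and with dense preimages of the turning point are topologically conjugate on their intervals $[f^2(0),f(0)]$; see \cite[Section II.3]{MS}. \qed

\section{A $C^\infty$ example}

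We now prove the second theorem of the introduction. The idea is to let $S$ grow slowly with the level. This makes the critical point flat, while the contraction (\ref{contract}) leaves time to adapt to each new value of $S$.

Take $\ell=2$, and let $\lambda$, $S$, $\rho_0$, $\rho$, $\Phi$ and $\sigma$ be as above. The proof of Proposition~\ref{annulus} works, with the same $\rho_0$, for every larger value of $S$. Let $0=k_0<k_1<\cdots$ be a rapidly increasing sequence, to be specified below. Put $S_{-1}=S$, and $S_k=S+m$ for $k_m\le k<k_{m+1}$.

Let $B_k$ be the map $B$ constructed from (\ref{theta}) with the parameter $S_k$. Construct $G^{(k)}$ on $A$ as in Proposition~\ref{annulus}, with the parameter $S_k$ and with two changes:
\begin{itemize}
\item the map $r$ is now $S_{k-1}(G^{(k)}+\mu)$;
\item the germs at $\pm5\lambda$ are given by $G^{(k)}(\lambda x)=B_k(G^{(k+1)}(x))$.
\end{itemize}
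The slope $\Theta$ is a sufficiently large increasing function of $S_k$. Thus $G^{(k)}$ depends only on the triple $(S_{k-1},S_k,S_{k+1})$. We fix one map for each triple before choosing the $k_m$, using the original $G$ for $(S,S,S)$. The second formula above extends all the $G^{(k)}$ to $T_0$, with $G^{(k)}(0)=3$.

Let $f_\infty=f_*$ on $A_{-1}$, let $f_\infty(0)=9\mu$, and put
$$f_\infty(\lambda^kx)=9\mu-\sigma^{-4}\chi_k(G^{(k)}(x))\quad(x\in A),\qquad
\chi_k=\Phi^{-1}\circ B_0\circ\dots\circ B_{k-1}.$$
The germs match, so $f_\infty$ is unimodal and smooth away from $0$.

\medskip\noindent{\em Smoothness.}
The $i$-th derivative of $B_j$ is at most a constant, depending only on $i$, times $(\lambda/S_j)^i$. Also $\chi_k(3)=0$. So for each $i$ there is a constant $c_i$ such that
$$\|\chi_k\|_{C^i}\le c_i^{k+1}\prod_{j<k}S_j^{-1}.$$
Choose the $k_m$ so large that $\|G^{(k)}\|_{C^m(A)}\le2^k$ for $k_m\le k<k_{m+1}$ and $m\ge1$. Since $S_j\to\infty$, every derivative of $f_\infty-9\mu$ on $A_k$ tends to zero faster than any exponential in $k$. Hence $f_\infty$ is $C^\infty$.

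\medskip\noindent{\em Perturbations.}
Let $f=h\circ f_\infty$ with $\|h-\mathrm{id}\|_{C^2}\le\eps$. For $k\ge0$ put
$$\Gamma_k=G^{(k)},\qquad P_{k,i}(\zeta)=f^{i-1}\big(h(9\mu-\sigma^{-4}\chi_k(\zeta))\big),\qquad E_k=\lambda^{-k}P_{k,q_k}.$$
Then (\ref{fact}) holds with $B_k$ in place of $B$, and so does (\ref{start}). The error in (\ref{noise}) is $O_*(\eps)$ at level $-1$, and it is \emph{zero} at all other levels.

The proof of Lemma~\ref{step} applies without change, with $S_{k-1}$ in place of $S$ in the steps $R_k$ and with $S_k$ elsewhere. The constant $C$ is the same, and $\eta$ does not increase. Only $\tau$ and $C_*$ now depend on the triples at the levels involved. For $k\ge1$ the terms containing $\eps$ are absent. So, as long as the lemma applies, (\ref{contract}) and (\ref{e1}) give
$$n_k\le c\,\eps\,2^{-k/2},\qquad \sup|u_k|\le c'_m\,\eps\,2^{-k/2}\qquad(k<k_{m+1}).$$
Here $c$ is fixed, and $c'_m$ depends only on the finitely many triples with entries at most $S+m+1$. These triples also determine a number $\tau_m>0$ such that errors smaller than $\tau_m$ suffice for Lemmas~\ref{step} and~\ref{induced} at the levels concerned.

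Choose $\eps$ so small that the two bounds are below $\tau_0$ for $m=0$. Then choose each $k_m$ so large that the bounds with $c_m'$ are below $\tau_m$ for $k\ge k_m-2$. By induction, both lemmas apply at every level. Propositions~\ref{blocks} and~\ref{drift}, and the proofs of assertions 1--3 in Section~\ref{proof}, now hold as before. \qed

\end{document}
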